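\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\title{Absorption and Scattering of Scalar Waves by a Schwarzschild Black Hole in a Magnetic Field of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magnetic field changes the way a black hole absorbs radiation. Existing cross sections for the Ernst spacetime truncate the wave equation at order $B^2$, which removes the confinement of waves by the field. We treat the full, nonseparable equation analytically. Below a threshold frequency proportional to $B$, the total absorption cross section is given exactly by the axisymmetric Schwarzschild modes. At high frequency its frequency average converges, for every $B>0$, to a value $\sigma_{geo}$ strictly below $27\pi M^2$. In a strong field $\sigma_{geo}\sim2\pi/B^2$, independently of the mass. In a weak field its relative deficit is asymptotic to $\frac{54}{5}\Gamma(1/3)^{-3}(BM)^{4/3}\ln(1/BM)$. This term dominates the $B^2$ correction and is missed at every order of an expansion in $B$. For incidence along the field, the scattering cross section and its glory do not depend on $B$.
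\end{abstract}

\maketitle

\section{Introduction}

The absorption cross section of a black hole determines both its response to incident waves and its Hawking spectrum. For a massless scalar field on the Schwarzschild background, Unruh \cite{Unruh} obtained the horizon area at low frequency, and Sanchez \cite{Sanchez} found oscillations about $27\pi M^2$ at high frequency. Das et al.\ \cite{Das} and D\'ecanini et al.\ \cite{Decanini} extended these two limits to general spherical black holes. A recent review is Ref.~\cite{Review}.

The simplest magnetized black hole is the Ernst solution \cite{Ernst}. Konoplya and Fontana \cite{KF} kept the terms of order $B^2$ in its wave equation, where the field acts as a mass proportional to the azimuthal number. With this truncation Chen, Liao and Wang \cite{CLW} computed cross sections numerically. They reported weaker absorption at low frequency, little change at high frequency, and a higher and narrower glory. The same approximation underlies recent work on ringing and greybody factors \cite{Recent}. Brito, Cardoso and Pani \cite{BCP} computed modes of the untruncated equation and showed that confinement changes the spectrum qualitatively. Capture cones, shadows and chaotic geodesics of the exact metric were studied in Refs.~\cite{Stuchlik,Lima,Khan,Bizyaev}. We know of no determination of the total absorption cross section of the exact spacetime, or of its high-frequency limit.

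In this paper we show that this limit, $\sigma_{geo}$, exists after averaging over frequency, and that for all $B>0$
\begin{equation}
\frac{2\pi}{B^2}\Big[1-\frac{8(2/\sqrt3-1)}{(BM)^2}\Big]\le\sigma_{geo}\le\frac{2\pi}{B^2},\qquad \sigma_{geo}<27\pi M^2 .
\label{strong}
\end{equation}
Our main result is the weak-field law
\begin{equation}
\sigma_{geo}=27\pi M^2\Big[1-\Big(\frac{54}{5\,\Gamma(1/3)^3}+o(1)\Big)(BM)^{4/3}\ln\frac1{BM}\Big],\qquad BM\to0 .
\label{weak}
\end{equation}
Section II gives the wave and ray equations. Section III treats absorption at arbitrary $B$, and Sec.~IV proves Eq.~(\ref{weak}). Section V deals with scattering, and Sec.~VI concludes. Throughout, $C$ and $c$ are positive constants that may change from line to line.

\section{Scalar Field Equation and Effective Potential}

With $f=1-2M/r$, $\rho=r\sin\theta$, $z=r\cos\theta$ and $\Lambda=1+B^2\rho^2/4$, the metric is
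\begin{equation}
ds^2=\Lambda^2\big(-f\,dt^2+f^{-1}dr^2+r^2d\theta^2\big)+\Lambda^{-2}\rho^2d\phi^2 .
\end{equation}
Put $\Psi=e^{-i\omega t}\psi/r$ and $dx=dr/f$. Then $\nabla^\mu\nabla_\mu\Psi=0$ becomes $H\psi=\omega^2\psi$, where
\begin{equation}
H=-\partial_x^2+f\Big[\frac{\hat J^2}{r^2}+\frac{2M}{r^3}+\hat L^2W\Big],\qquad
W=\frac{\Lambda^4-1}{\rho^2}=B^2+\frac{3B^4\rho^2}{8}+\frac{B^6\rho^4}{16}+\frac{B^8\rho^6}{256}.
\label{H}
\end{equation}
Here $\hat J^2$ and $\hat L$ have eigenvalues $l(l+1)$ and $m$, and $H$ is the Friedrichs extension in $L^2(\mathbb R\times S^2)$. The usual truncation replaces $W$ by a constant. For $m\ne0$ the full potential is a waveguide, closed in $\rho$ and open at $z\to\pm\infty$.

We call null geodesics rays. A ray of unit energy and axial angular momentum $b$ is a zero-energy orbit of the Hamiltonian $\frac12(fp_r^2+J^2/r^2+w-1/f)$, where $J^2=p_\theta^2+b^2/\sin^2\theta$ and $w=b^2W$. Dots denote derivatives with respect to its parameter $\lambda$. Hamilton's equations give
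\begin{equation}
\dot r^2=1-fI/r^2,\qquad I=J^2+r^2w,\qquad \dot I=\dot r\,\partial_r(r^2w).
\label{constraint}
\end{equation}
Introduce an auxiliary azimuth advancing at the rate $b/\rho^2$, and let $\bm X=(\bm X_\perp,z)$ be the corresponding Cartesian position. The angular equations are those of flat space, and Eq.~(\ref{constraint}) gives the radial one. Together they read
\begin{equation}
\ddot{\bm X}=-\tfrac12\nabla w-M\kappa\,\bm X/r^3,\qquad \kappa=3J^2/r^2+w-\rho w',\qquad J=|\bm X\times\dot{\bm X}| .
\label{eom}
\end{equation}
Since $0\le\rho w'\le6w$, in $r\ge3M$ we have $|\kappa|\le15$ and $|\dot{\bm X}|^2+w=1+O(M/r)$.

We measure sets of rays by the invariant flux $d\theta\,dp_\theta\,d\phi\,db$. The one-way flux through a surface is $\pi$ times its area in the optical metric $f^{-2}dr^2+f^{-1}(r^2d\theta^2+\Lambda^{-4}\rho^2d\phi^2)$.

For $r\le3M$ both $f/r^2$ and $fw$ increase with $r$, so $\ddot r\le0$. Every ray entering $r=3M$ is therefore captured. Consider those entering rays whose whole past lies in $r>3M$. A bounded part of this region has finite Liouville volume, so almost all of them spend a finite time in it. Hence almost every entering ray comes either from the horizon or from infinity. We define
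\begin{equation}
\sigma_{geo}=\frac1{4\pi}\times(\text{flux of rays from infinity that enter }r=3M).
\label{geo}
\end{equation}
For $B=0$ this is $27\pi M^2$.

\section{Absorption cross section}

\emph{Definition.} The multipoles are coupled, so we count channels without separating variables. Let $u_t=e^{-itH}u$. This evolution has the same stationary scattering states as the wave equation. Let $\Theta(x)$ rise smoothly from 0 to 1 on a bounded interval. For real $g\in C_0^\infty(0,\infty)$ and bounded self-adjoint $A$, put $K_A=g(H)\,i[H,A]\,g(H)$.

By local elliptic regularity $K_\Theta$ is trace class. Pearson's theorem \cite{Pearson} states that $e^{itH}Ae^{-itH}P_{ac}$ converges strongly as $t\to\pm\infty$ when $[H,A]$ is trace class. Here $P_{ac}$ projects on the absolutely continuous subspace. Applied to $g\Theta g$, it gives the limits
\[
\Pi_\pm=\lim_{t\to\pm\infty}e^{itH}\Theta e^{-itH}P_{ac}.
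\]
They commute with $H$. Absolutely continuous states leave every compact set, so $\Pi_\pm$ are projections and do not depend on $\Theta$. The range of $\Pi_-$ consists of the waves that come from infinity, and that of $P_{ac}-\Pi_+$ of the waves that are absorbed. Taking the trace at fixed $E=\omega^2$, we define
\begin{equation}
\sigma_{abs}=\frac{\pi}{\omega^2}\,\mathcal N,\qquad \mathcal N={\rm tr}\,\big[\Pi_-(1-\Pi_+)\Pi_-\big](E).
\label{def}
\end{equation}
Thus $\mathcal N$ is the sum of the absorption probabilities of all incoming channels, which is the quantity that enters the Hawking flux. For $B=0$ it equals $\sum_l(2l+1)|T_{\omega l}|^2$, where $T_{\omega l}$ are the Schwarzschild transmission amplitudes.

Suppose that $K_A$ is trace class. Expanding it in eigenvectors defines its on-shell part $K_A(E)$, and Plancherel's theorem gives, for $u$ with bounded spectral density,
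\[
\langle u_t,gAg\,u_t\rangle\Big|_{-\infty}^{\infty}=2\pi\int\langle u(E),K_A(E)u(E)\rangle\,dE .
\]
Also ${\rm Tr}\,\Pi K_A=\int{\rm tr}\,\Pi(E)K_A(E)\,dE$ for every projection $\Pi\le P_{ac}$ commuting with $H$. The choice $A=\Theta$ gives a Landauer--B\"uttiker formula (compare Refs.~\cite{LB}),
\begin{equation}
\int g^2\mathcal N\,dE=-2\pi\,{\rm Tr}\,\Pi_-K_\Theta .
\label{LB}
\end{equation}
The same identities show that
\begin{equation}
{\rm Tr}\,\Pi K_A\ge0\quad\text{if }A\ge0\text{ and }Ae^{-itH}\Pi P_{ac}\to0\text{ strongly as }t\to-\infty .
\label{pos}
\end{equation}
In Eq.~(\ref{pos}) we may add $1-P_{ac}$ to $\Pi$. Indeed, a self-adjoint operator with singular spectrum is diagonal up to a trace class term \cite{CP}, so its trace class commutators with bounded operators have zero trace.

\emph{Low frequency.} For $m\neq0$ let $\mu_m^2$ be the lowest eigenvalue of $-\rho^{-1}\partial_\rho\rho\,\partial_\rho+m^2\Lambda^4/\rho^2$. It increases with $|m|$, and minimizing the potential gives $\mu_m>8\sqrt3|m|B/9$. The numerical value in Ref.~\cite{BCP} is $\mu_1=2.04862B$. For $\psi$ supported in $r\ge r_1$,
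\[
\langle\psi,H\psi\rangle=\int\Big(f|\partial_r\Psi|^2+\frac{|\partial_\theta\Psi|^2}{r^2}+\frac{m^2\Lambda^4}{\rho^2}|\Psi|^2\Big)d^3X\ \ge\ f(r_1)^2\mu_m^2\|\psi\|^2 .
\]
A wave in the range of $\Pi_-$ lies in $r\ge r_1$ as $t\to-\infty$, for every $r_1$. It therefore contains no frequency below $\mu_m$. For $m=0$ the operator (\ref{H}) is the Schwarzschild one. Hence, for any $BM$,
\begin{equation}
\sigma_{abs}=\frac{\pi}{\omega^2}\sum_{l=0}^\infty|T_{\omega l}|^2,\qquad 0<\omega<\mu_1 .
\label{low}
\end{equation}
In this range the field removes the degeneracy $2l+1$ and has no other effect.

\emph{High frequency.} Fix $B>0$, put $P=h^2H$ and let $h\to0$. From now on $g$ stands for $g(P)$. We use the standard semiclassical calculus on compact sets \cite{DS}. Because $0\le\Pi_-\le1$, every sequence $h\to0$ has a subsequence along which
\[
(2\pi h)^3\,{\rm Tr}\,\Pi_-{\rm Op}_h(a)\to\int a\,\varpi\,d\mu
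\]
for all compactly supported symbols $a$. Here $d\mu$ is Liouville measure and $0\le\varpi\le1$. Since $[\Pi_-,P]=0$, the function $\varpi$ is constant along rays. We show that it is 1 on rays from infinity and 0 on rays from the horizon.

At large $r$ use $\psi/(r\sqrt f)\in L^2(d^3X)$. Then
\[
P=-h^2\nabla\cdot G\nabla+f(h\hat L)^2W+h^2V_0,\qquad G=f\,(1-2M\bm X\bm X^T/r^3),
\]
with $V_0$ bounded. The $z$ derivatives of $G$, $f$ and $V_0$ are $O(z^{-2})$, and $W$ does not depend on $z$.

We first need a bound on the local density of states. Take a real $\varphi\in C_0^\infty(\mathbb R\setminus0)$, and let $\mathcal E$ project on $P\le C$, $h\hat L\in{\rm supp}\,\varphi$. Let $j,\tilde j$ be nested cutoffs to slabs of fixed width about $z=k\gg M$. Integration by parts gives
\[
\|h\nabla(ju)\|+\|\sqrt W ju\|\le C\big(\|\tilde jPu\|+\|\tilde ju\|\big),\qquad u=\mathcal Eu .
\]
The left side controls $\|\mathcal O^{1/2}ju\|$ for the oscillator $\mathcal O=1-h^2\Delta+\rho^2+(z-k)^2$, which has ${\rm Tr}\,\mathcal O^{-4}\le Ch^{-3}$. H\"older's inequality for Schatten norms then gives $\|j\mathcal E\|_{q'}\le Ch^{-3/8}\|\tilde j\mathcal E\|_q$ with $1/q'=1/q+1/8$. After four iterations from $q=\infty$ we obtain, uniformly in $k$,
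\begin{equation}
\|j\mathcal E\|_2^2+\|h\nabla j\mathcal E\|_2^2+\|\sqrt Wj\mathcal E\|_2^2\le Ch^{-3}.
\label{HS}
\end{equation}

Let $\vartheta(z)$ rise from 0 to 1 on $[Z,Z+1]$. On the support of $g$ the momentum $p_z$ is bounded. Given $\delta>0$, choose a trigonometric polynomial $\chi$ which on this range satisfies $|\chi|\le2$, $|\chi|\ge1$ for $p_z\le-2\delta$, and $|\chi|^2\le\delta$ for $p_z\ge-\delta$. Apply Eq.~(\ref{pos}) with
\[
\Pi=1-\Pi_-,\qquad A=\varphi(h\hat L)^2\,\chi(-ih\partial_z)^*\,\vartheta\,\chi(-ih\partial_z).
\]
The operator $\chi$ is a finite sum of translations by $O(h)$. So $h^{-1}[P,\chi]$ is a sum of translations times operators of the same form as $P$ with coefficients $O(z^{-2})$. Summing Eq.~(\ref{HS}) over slabs, such terms contribute at most $C_\chi h^{-3}/Z$ to the trace norm of $g\,h^{-1}[P,A]\,g$. The remaining term contains $[P,\vartheta]$, and by Eq.~(\ref{HS}) it can be cut off at $\rho=\rho_0$ with error $O(h^{-3}/\rho_0)$. In the limit,
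\[
\int(1-\varpi)\,g^2\varphi^2|\chi|^2\,\vartheta'\dot z\,d\mu\ \ge\ -C_\chi/Z .
\]
Since $\dot z=p_z+O(1/Z)$, the inward flux of $(1-\varpi)g^2\varphi^2$ through the slab is at most $C\delta+C_\chi/Z$. Every ray from $z=+\infty$ crosses the slab inward. Letting $Z\to\infty$ and then $\delta\to0$ gives $\varpi=1$ on almost all such rays. The end $z=-\infty$ is identical.

At the horizon take $\Pi=\Pi_-$ and the same $A$, with $z$ replaced by $-x$ and $\varphi(h\hat L)$ by $\varphi(h^2\hat J^2)$. The function $W$ couples only multipoles with $|\Delta l|\le6$. Hence all terms of $h^{-1}[P,A]$ other than the one containing $[P,\vartheta]$ are $O(f)$ and involve only $l\le C/h$. There are $O(h^{-2})$ such harmonics and $-h^2\partial_x^2\le P$, so each unit interval of $x$ contributes a trace norm $O(h^{-3}f)$. The total error is $C_\chi h^{-3}e^{-Z/2M}$. The same argument now gives $\varpi=0$ on almost all rays from the horizon.

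A ray from the horizon that returns to it carries no net flux. Since the flux at frequency $\sqrt E$ is $E$ times the flux at unit frequency, Eq.~(\ref{LB}) becomes
\[
\frac1\pi\int g(E)^2E\,\sigma_{abs}(\sqrt E/h)\,dE\ \longrightarrow\ \frac1{4\pi^2}\int g(E)^2\,4\pi E\,\sigma_{geo}\,dE .
\]
The limit is the same for all subsequences. As $\sigma_{abs}\ge0$, smooth weights can be replaced by sharp ones. For every $B>0$ and $\delta>0$ we conclude that
\begin{equation}
\lim_{\Omega\to\infty}\frac1{\delta\,\Omega}\int_\Omega^{(1+\delta)\Omega}\sigma_{abs}(\omega)\,d\omega=\sigma_{geo}.
\label{high}
\end{equation}

\emph{Bounds on the limit.} A captured ray from infinity crosses every sphere, so $\sigma_{geo}$ is at most a quarter of the optical area $\mathcal S(r)$. With $a=Br/2$,
\begin{equation}
\sigma_{geo}\le\frac{\mathcal S(r)}4=\frac{\pi r^2}{2f}\int_0^\pi\frac{\sin\theta\,d\theta}{\Lambda^2}
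=\frac{\pi r^2}{2f}\Big[\frac1{1+a^2}+\frac{{\rm arsinh}\,a}{a(1+a^2)^{3/2}}\Big].
\label{area}
\end{equation}
The choices $r=3M$ and $r\to\infty$ give the upper bounds in Eq.~(\ref{strong}).

For the lower bound use the orthogonal coordinates $\rho$ and $\zeta=(r-2M)\cos\theta$. Twice the ray Hamiltonian is
\[
(1-2M\rho^2/r^3)(p_\rho^2+fp_\zeta^2)+b^2\Lambda^4/\rho^2-1/f .
\]
At a point with $\zeta>0$ and $p_\zeta=0$,
\[
\dot p_\zeta=-M\Big(\frac{3\rho^2p_\rho^2}{r^4}+\frac1{r^2f^2}\Big)\frac{\partial r}{\partial\zeta}<0 .
\]
A descending ray therefore keeps descending while $\zeta>0$. For $b\ne0$ its $\rho$ is bounded, so by the volume argument of Sec.~II almost every such ray enters $r=3M$ or crosses the equatorial plane outside it.

The sets of rays descending from $\zeta=Z$ thus decrease as $Z$ grows, and their intersection is the set of rays from $z=+\infty$. Its flux is $\pi$ times the limiting optical area $2\pi\int_0^\infty\rho\Lambda^{-2}d\rho=4\pi/B^2$. The optical area of the equatorial plane outside $3M$ is
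\[
\mathcal S_{eq}=2\pi\int_{3M}^\infty\frac{r\,dr}{f^{3/2}\Lambda^2}\le\frac{32\pi}{B^4}\int_{3M}^\infty\frac{dr}{r^3f^{3/2}}=\frac{32\pi}{B^4M^2}\Big(\frac2{\sqrt3}-1\Big).
\]
Adding the two ends gives $\sigma_{geo}\ge2\pi/B^2-\mathcal S_{eq}/2$. This completes the proof of Eq.~(\ref{strong}).

\section{Absorption cross section in a weak field}

By time reversal, $4\pi\sigma_{geo}$ is the flux leaving $r=3M$ minus the flux of the rays that return to it. The first term contributes $\mathcal S(3M)/4=27\pi M^2(1-3B^2M^2+\dots)$ to $\sigma_{geo}$. We now count the returning rays. They bounce between the wall of the waveguide and the axis, and the hole deflects them at each passage.

Rays leaving $r=3M$ have $|b|\le\sqrt{27}M$. For $b\ne0$ put
\[
R=\Big(\frac{16}{|b|B^4}\Big)^{1/3},\qquad \epsilon=\frac MR\le C(BM)^{4/3},\qquad \beta=\sqrt{\frac{|b|}R}\le C\sqrt\epsilon .
\]
We take $R$ as the unit of length. Then $M=\epsilon$, $|b|=\beta^2$ and $w=\rho^6+4\beta\rho^4+6\beta^2\rho^2+4\beta^3$. Estimates are for small $BM$ and are uniform in $b$ unless stated otherwise.

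Let $\bm X^0_\perp(\lambda)$ be the planar orbit of Eqs.~(\ref{constraint}) and (\ref{eom}) with $M=0$ and the given $b$. It is closest to the axis at $\lambda=0$ and farthest at $\lambda=\pm\tau/2$, where
\[
\tau=\tau_0+O(\beta),\qquad \tau_0=2\int_0^1\frac{du}{\sqrt{1-u^6}}=\frac{\Gamma(1/3)^3}{2^{4/3}\pi}.
\]
Define $D=(4\epsilon\tau)^{-1/2}$ and $\ell=\sqrt{\ln D}$. The letter $\eta$ stands for $\ell^C/D$, with an exponent that may grow from line to line.

\emph{Escape.} There is a constant $C_0$ with the following property. If at some point
\begin{equation}
r\ge\tfrac12,\qquad z=z_0\ge0,\qquad \dot z=p>0,\qquad p^2\ge C_0\,\epsilon\ln\Big(2+\frac1{z_0+p}\Big),
\label{escape}
\end{equation}
then $\dot z\ge p/2$ ever after.

To see this, start at $\lambda=0$ and follow the ray while $p/2\le\dot z\le2p$. We have $r\ge1/4$ for $\lambda\le1/8$, and $z\ge c(z_0+p+p\lambda)\gg\epsilon$ afterwards. The change of $\dot z$ is at most $15\epsilon\int d\lambda/r^2$, which is $O(\epsilon)$ if $p\ge1/10$. If $p<1/10$, Eq.~(\ref{eom}) gives $d^2\rho^2/d\lambda^2\ge1$ in $\rho\le1/2$. On each visit to this region $\rho\ge|\lambda-\lambda_*|/2$ for some $\lambda_*$, and a unit interval contains boundedly many visits that reach $\rho\le1/4$. The $k$th unit interval thus contributes at most $C/[Z_k(1+Z_k)]$ to the integral, with $Z_k=z_0+p+pk$. The total change is at most $(C\epsilon/p)\ln[2+1/(z_0+p)]$, which is below $p/4$ for large $C_0$. This proves the claim.

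By reflection and time reversal, a returning ray satisfies
\begin{equation}
|\dot z|\le C\ell/D\quad\text{wherever }r\ge\tfrac12 .
\label{slow}
\end{equation}

\emph{One bounce.} Let $\Sigma$ be the section $\dot\rho=0$, $\rho>1/2$, with coordinates $z$ and $p=\dot z$. For small $p$ the flux element at fixed $b$ is $(1+o(1))\,dz\,dp$. The heights at which the ray points to the axis, forward and backward, are
\[
\hat z=z+\tau p/2,\qquad \check z=z-\tau p/2 .
\]
To control derivatives we allow complex data with $|\arg(\pm\hat z)|<\pi/8$, $|\hat z|>\ell^{-3}/D$ and $|p|<\ell^3/D$.

Start on $\Sigma$ at $\lambda=-\tau/2$ and compare with $\bm X^0=(\bm X^0_\perp,\hat z)$. The transverse initial data differ by $O(\epsilon+|p|^2)$. Put $s=|\lambda|+|\hat z|$. While $|\bm X-\bm X^0|\le cs$ we have $|r|\asymp s$, and the gravitational force is $O(\epsilon/s^2)$. The Hessian of $w$ is bounded, so the Duhamel kernel for the position is $O(|\lambda|+|\lambda'|)$. Therefore
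\begin{equation}
|\dot{\bm X}-\dot{\bm X}^0|\le C\big(|p|+\epsilon+\epsilon/|\hat z|\big)\le\eta,\qquad
|\bm X-\bm X^0|\le C(\epsilon\ell^2+|p|^2)+\eta|\lambda|\le\eta s .
\label{gronwall}
\end{equation}
This justifies the assumption on the whole passage. The ray meets $\Sigma$ again at $\lambda=\tau/2+O(\eta)$, and we mark its new coordinates by primes.

By Eq.~(\ref{gronwall}), $\ddot z$ differs by $O(\epsilon\eta/s^2)$ from its value on $\bm X^0$ with $\beta=0$. There $\kappa=3\hat z^2(1-\rho^6)/r^2-5\rho^6$. We integrate by parts using $3\hat z^2/r^5=2/r^3+\partial_\rho(\rho/r^3)$, and we also integrate $d(z-\lambda\dot z)/d\lambda=-\lambda\ddot z$. The results are
\begin{equation}
p'=p-4\epsilon\,\Phi(\hat z)+O\Big(\frac{\epsilon\eta}{|\hat z|(1+|\hat z|)}\Big),\qquad \check z'=\hat z+O(\eta/D),
\label{kick}
\end{equation}
where
\[
\Phi(z)=z\int_0^1\frac{\nu(u)\,du}{(u^2+z^2)^{3/2}},\qquad \nu(u)=\frac{1-2u^6}{\sqrt{1-u^6}} .
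\]
The errors are holomorphic. For large $|\hat z|$ the equations for $\bm X-\bm X^0$ are holomorphic in $1/\hat z$ on a full disc about zero, with the same bounds.

Since $\nu=1+O(u^6)$ and $\int_0^1\nu=\tau_0/4$, we have $\Phi=1/z+O(z)$ near zero and $\Phi\sim\tau_0/(4z^2)$ as $z\to+\infty$. Both relations may be differentiated.

Moreover $\Phi'<0$ for all real $z\ne0$. Indeed $-\Phi'=\int_0^1\nu k\,du$ with $k=(2z^2-u^2)(u^2+z^2)^{-5/2}$. This kernel decreases while it is positive, changes sign once, and has $\int_0^\infty k=z^{-2}$. Hence $\int_0^uk>0$ for every $u>0$. The function $\nu$ decreases and vanishes at $u_0=2^{-1/6}$. If $k(u_0)>0$, then $\int\nu k\ge k(u_0)\int\nu>0$. Otherwise $\nu k\ge0$ on $[u_0,1]$, and $\int_0^{u_0}\nu k>0$ by partial integration. Consequently $|\Phi|\asymp|z\Phi'|\asymp1/[|z|(1+|z|)]$.

Now put $y=D\hat z$, $q=D\tau p$ and $F(y)=\Phi(y/D)/D$. Call a function $e$ small if $|\partial_y^i\partial_q^je|\le\eta|y|^{-i}$ for each fixed $i,j$. By Cauchy's estimates, Eq.~(\ref{kick}) reads
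\[
q'=q-F(1+e),\qquad y'=y+q'+d,
\]
with $e$, $d$ and $\partial_yd/F$ small. For $|y|\gg D$ the last statement uses holomorphy in $1/\hat z$.

We absorb $d$ by setting $v=q+\chi_0(y)d$. Here $\chi_0$ is a smooth cutoff, equal to 0 for $|y|\le\ell^4$ and to 1 for $|y|\ge2\ell^4$. Both $(1-\chi_0)d$ and the change of $\chi_0d$ in one step are $F$ times a small function. For $|y|\le3\ell^4$ this holds because $|1/F|\le C\ell^4$. For larger $|y|$ it follows from the mean value theorem. The return map thus takes the form
\begin{equation}
y'=y+v-F(y)(1+e_1),\qquad v'=v-F(y)(1+e_2)
\label{map}
\end{equation}
on $\mathcal D=\{|y|\ge\ell^{-2},\ |v|\le\ell^2\}$, with $e_1$ and $e_2$ small.

\emph{Close passages.} It remains to describe a passage with $|y|<\ell^{-2}$ and $|p|\le C\ell/D$. Stop the preceding comparison at $\lambda=-\epsilon^{1/4}$. Up to that time $\ddot z=O(\epsilon|z|/|\lambda|^3)$ and $|z|\le C(|\hat z|+|p\lambda|)$. At that time, therefore,
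\[
z-\lambda\dot z=\hat z+o(\epsilon),\qquad \dot z=O(\ell/D),\qquad \bm X_\perp-\lambda\dot{\bm X}_\perp=O(\epsilon\ell^2),\qquad |\dot{\bm X}_\perp|=1+O(\epsilon^{3/4}).
\]
So $\bm X\times\dot{\bm X}$ has vertical component $b$ and horizontal component $\hat z+o(\epsilon)$.

In $r\le2\epsilon^{1/4}$ we have $\nabla w=O(\epsilon^{5/4})$ and $w=O(\epsilon^{3/2})$. During a crossing of this ball, the terms of Eq.~(\ref{eom}) that contain $w$ give an impulse $O(\epsilon^{3/2})$ and change the angular momentum by $o(\epsilon)$. Up to these errors the ray is a Schwarzschild ray, incident almost horizontally with impact vector $(b,\hat z)$. For a large constant $K$, Eq.~(\ref{eom}) also gives
\begin{equation}
d^2r^2/d\lambda^2\ge1\qquad\text{for }K\epsilon\le r\le\tfrac12 .
\label{convex}
\end{equation}
A ray that leaves the ball therefore reaches $r=1/2$, and on the way $\dot z$ changes by $O(\epsilon^{3/4})$. We draw two conclusions.

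(i) If $|\hat z|\ge K\epsilon$, then $\dot z$ changes by the Einstein deflection $-(4\epsilon/\hat z)[1+O(1/K)+o(1)]$. This exceeds $c\ell^2/D$ in magnitude. By Eq.~(\ref{slow}), no returning ray has such a passage.

(ii) Fix $b/M$ and $t=\hat z/\epsilon$, let $BM\to0$, and put $t_b^2=27-b^2/M^2$. Uniformly in $p$, the ray is captured if $|t|<t_b$. If $|t|>t_b$, it leaves with $\dot z\to-(Mt/J)\sin\alpha(J)$, where $J^2=b^2+M^2t^2$ and $\alpha$ is the Schwarzschild deflection angle. As $\alpha$ is analytic and not constant, this limit vanishes for only countably many $t$. For all other $|t|>t_b$ the passage violates Eq.~(\ref{slow}) once $BM$ is small.

\emph{Chains of bounces.} Fix $y_0$ with $|y_0|\le1$. A chain of length $n$ is an orbit $(y_k,v_k)$, $1\le k\le n$, of the map (\ref{map}), lying in $\mathcal D$ for $k<n$, with $|v_1|\le\ell^2$ and $y_1=y_0+v_1$. Thus $y_0$ is the value of $D\check z$ at its first point. Note that $y_k-y_{k-1}=v_k+O(\eta)$.

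If $|y_n|\le1$, then
\begin{equation}
|v_k|\le C\sqrt{\ln\big(2+D/(1+|y_k|)\big)}\qquad(1\le k\le n).
\label{bound}
\end{equation}
Otherwise Eq.~(\ref{escape}) would apply forward or backward and force $|y_n|>1$ or $|y_0|>1$. Call a chain slow if all $|v_k|\le C_2\ell$, where $C_2$ is so large that Eq.~(\ref{bound}) implies $|v_k|\le C_2\ell-1$. On a slow chain $|F(y_k)|\le C\ell$, and so $|y_k|\ge c_2/\ell$, for $1\le k<n$.

Put $Q=\partial y_n/\partial v_1$, and let $Z_n(y_*)$ be the sum of $1/Q$ over the slow chains with $y_n=y_*$. We shall prove that, uniformly for $|y_0|,|y_*|\le\ell^{-2}$,
\begin{equation}
\sum_{n\ge1}Z_n(y_*)=(1+o(1))\ln D .
\label{sum}
\end{equation}

The derivatives with respect to $v_1$ obey $\delta y_1=\delta v_1=1$ and
\[
\delta y_{k+1}=(1+a_k)\delta y_k+c_k\delta v_k,\qquad \delta v_{k+1}=a_k'\delta y_k+c_k'\delta v_k ,
\]
where $a_k,a_k'=|F'(y_k)|(1+O(\eta))$ and $c_k,c_k'=1+O(\eta)$. All the coefficients are positive. Hence
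\begin{equation}
0<\delta y_k\le Q,\qquad 0<\delta v_k\le2Q,\qquad \sum_{k<n}(a_k\delta y_k+c_k\delta v_k)\le Q .
\label{mono}
\end{equation}
Let $\alpha_k=\partial y_n/\partial y_k$ and $\gamma_k=\partial y_n/\partial v_k$, so that $\alpha_n=1$, $\gamma_n=0$ and $Q=\alpha_k\delta y_k+\gamma_k\delta v_k$. They satisfy
\[
\alpha_k-\alpha_{k+1}=a_k\alpha_{k+1}+a_k'\gamma_{k+1},\qquad \gamma_k=c_k\alpha_{k+1}+c_k'\gamma_{k+1}.
\]
The fraction of $Q$ that contains $a_k$ or $a'_k$ is $S_k=(\alpha_k-\alpha_{k+1})\delta y_k/Q$. These relations give
\begin{equation}
S_k\le\min\Big(1,\ Ca_k\frac{\delta y_k}{\delta v_k}\Big),\qquad
\sum_{k<n}S_k\frac{\delta y_k}Q\le\sum_{k<n}\frac{\alpha_k-\alpha_{k+1}}{\alpha_k^2}\le1 .
\label{share}
\end{equation}
Differentiating the coefficients, we find that a displacement of the chain changes $Q$ by
\begin{equation}
|d\ln Q|\le\sum_{k<n}\Big[CS_k\frac{|dy_k|}{|y_k|}+\eta\big(a_k|dy_k|+|dv_k|\big)\Big].
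\label{dist}
\end{equation}

\emph{An exact sum rule.} Replacing $F(1+e_i)$ by $1/y$ turns Eq.~(\ref{map}) into the H\'enon--Devaney map \cite{Devaney}, a two-dimensional relative of Boole's transformation \cite{Boole,Lenarduzzi}. For this map $y_n$ is a real rational function of $v_1$. By induction, ${\rm Im}\,v_1>0$ implies ${\rm Im}\,y_k>0$ and ${\rm Im}\,v_k>0$. All roots of $y_n=y_*$ are therefore real and simple.

A zero of an earlier $y_k$ is a pole of $y_n=y_0+\sum_jv_j$, because the residues of the $v_j$ have a common sign. So each root is a true orbit. Finally $y_n=nv_1+O(1)$ at infinity, and the residue theorem for $1/(y_n-y_*)$ gives an identity of Boole's type,
\begin{equation}
\sum_{y_n=y_*}\frac1Q=\frac1n .
\label{boole}
\end{equation}
Lensing splits the beam into exponentially many images, but their total weight is that of a freely spreading beam.

\emph{Short chains.} Let $N=\lfloor D\ell^{-C_1}\rfloor$. None of the exponents hidden in $\eta$ depends on $C_1$, so we can choose $C_1$ such that $N\eta\,\ell^2\to0$ in all the estimates below. We claim that for $n\le N$
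\begin{equation}
Z_n(y_*)\le\frac{1+o(1)}n\ \text{ for all }y_*,\qquad Z_n(y_*)=\frac{1+o(1)}n\ \text{ for }|y_*|\le1 .
\label{short}
\end{equation}
Replace $F(1+e_i)$ by $(1-\varsigma)/y+\varsigma F(1+e_i)$ with $0\le\varsigma\le1$, and deform each chain with $y_0$ and $y_n$ fixed. We work in $|y|\le D/\ell$. There $F(1+e_i)-1/y$ is small, and Eqs.~(\ref{mono})--(\ref{dist}) hold for every $\varsigma$ with $a_k=(1+o(1))/y_k^2$. Since $Q>0$, the deformation exists locally and is unique. It preserves the signs of the $y_k$.

We first show that it does not leave the domain. Let $V=\max|v_k|$, and by symmetry suppose $V=v_i$. Assume $V\ge C\ell$ with $C$ large. Either $y_{i-1}\le-V/4$ or $y_i\ge V/4$. Follow the chain backward in the first case and forward in the second. As long as $v\ge V/2$, the loss of velocity is at most $C\sum_{j\le N}1/(jV)<V/2$, so this condition persists.

The first case would give $y_0\le-V/4$, which is impossible. In the second, $y_i,\dots,y_n$ are positive and $y_n\ge(n-i+1)V/4$. This is impossible if $|y_n|\le1$, and at $\varsigma=0$ the argument applies to every root in Eq.~(\ref{boole}). For general $y_n$, suppose that the chain is slow at $\varsigma=1$. Maximality of $v_i$ implies $i=1$ or $y_{i-1}<0$. The signs are the same at $\varsigma=1$, so $y_n\le1+(n-i+1)(C_2\ell+1)$, and again $V\le C\ell$.

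Thus $|v_k|\le L$, $|y_k-y_{k-1}|\le L$, and $1/L\le|y_k|\le NL$ for $1\le k<n$, with $L=C\ell$. These bounds are interior to the domain, so the deformation extends over $0\le\varsigma\le1$. It maps the slow chains injectively to the roots in Eq.~(\ref{boole}), and bijectively if $|y_*|\le1$.

It remains to compare the values of $Q$. The ratio $\xi_k=\delta y_k/\delta v_k$ satisfies
\[
\xi_1=1,\qquad \xi_{k+1}\le(1+\eta)\Big(1+\frac{\xi_k}{1+a_k\xi_k}\Big).
\]
By induction, $\xi_k\le L^4|y_k|$ for $k<n$. Indeed, if $|y_k|\le10L$, then $\xi_{k+1}\le CL^2\le L^4|y_{k+1}|$. If $|y_k|>10L$, then $a_k\ge1/(2y_k^2)$ gives $\xi_k/(1+a_k\xi_k)\le L^4(|y_k|-3L)$, which suffices because $\eta|y_k|\le1$. Equation (\ref{share}) now gives $S_k\le\min(1,CL^4/|y_k|)$.

Let $Y_k=dy_k/d\varsigma$, $U_k=dv_k/d\varsigma$, $m_k=\eta(1+a_k|Y_k|+|U_k|)$ and $m_0=0$. Then $Y_0=Y_n=0$, $Y_1=U_1$, and
\[
Y_{k+1}-Y_k=U_{k+1}+O(m_k),\qquad U_{k+1}-U_k=a_kY_k+O(m_k).
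\]
Hence $Y_{k+1}-2Y_k+Y_{k-1}=a_kY_k+O(m_k+m_{k-1})$. Multiply by ${\rm sgn}\,Y_k$ and sum over $1\le k<n$. The left side is at most $-|Y_1|-|Y_{n-1}|$. Together with the equation for $U_k$ this yields
\[
\sum a_k|Y_k|+\max|U_k|\le C\sum m_k .
\]
Therefore $\sum m_k\le N\eta(1+C\sum m_k)$, and so $\sum m_k\le2N\eta$.

The explicit dependence of the coefficients on $\varsigma$ contributes at most $\eta\sum(1+S_k|y_k|)$ to $d\ln Q/d\varsigma$. The displacement of the chain contributes the expression (\ref{dist}), in which $S_k/|y_k|\le CL^4a_k$. Both contributions are $O(N\eta)=o(1)$. This proves Eq.~(\ref{short}).

\emph{Long chains.} Take a chain with $n>N$ and $y_n=y_*$, where $|y_*|\le\ell^{-2}$. By Eq.~(\ref{bound}), $|v_k|\le C\sqrt{\ln\ell}$ whenever $|y_k|\ge N$. It follows that
\begin{equation}
|y_N|\le CN\sqrt{\ln\ell}.
\label{yN}
\end{equation}
Now vary $v_1$ so that $y_n$ sweeps the interval $|y_n|\le c_2/(4\ell)$. By Eq.~(\ref{mono}), each $y_k$ moves by at most $c_2/(2\ell)$ and each $v_k$ by at most $c_2/\ell$. The chain therefore persists, stays slow, still satisfies Eq.~(\ref{yN}), and has $|y_k|\ge c_2/(2\ell)$ for $1\le k<n$. Equations (\ref{mono})--(\ref{dist}) give $|d\ln Q/dy_n|\le C\ell$, whatever the length of the chain. So $v_1$ sweeps an interval of length at least $c/(\ell Q)$.

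Different chains give disjoint intervals, because $n$ is the first index with $|y_n|\le c_2/(4\ell)$ and $y_n$ is increasing in $v_1$. The first $N$ points of every swept chain form a slow chain that obeys Eq.~(\ref{yN}). By Eq.~(\ref{short}), the total length of the intervals is at most $\int Z_N(y_N)\,dy_N\le C\sqrt{\ln\ell}$, the integral being over the range (\ref{yN}). Thus
\[
\sum_{n>N}Z_n(y_*)\le C\ell\sqrt{\ln\ell}=o(\ln D).
\]
Since $\sum_{n\le N}1/n=(1+o(1))\ln D$, Eq.~(\ref{sum}) follows.

\emph{The returning flux.} By Eq.~(\ref{constraint}), $I$ changes by $O(B^2M^4)$ while a ray moves outward from $3M$ to $KM$. With Eq.~(\ref{convex}), every ray that leaves $r=3M$ with $J^2\le27M^2(1-CB^2M^2)$ reaches $r=R/2$. The other rays contribute $O(B^2M^4)$ to the cross section.

Let $\mathcal A(b)$ be the flux $d\theta\,dp_\theta$ of the returning rays that do reach $r=R/2$. When such a ray first arrives there, $\dot z$ is small by Eq.~(\ref{slow}), and either $|z|\ge R/4$ or the ray is moving away from the axis. In both cases it goes on to $\Sigma$. Its first point on $\Sigma$ has $D|\check z|<\ell^{-2}$, since otherwise the reversed return map would supply an earlier one.

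Follow the ray to its first point with $|y_n|<\ell^{-2}$. This assigns a unique chain to it. By (i) and its time reverse, the ends of the chain are $\check z=\epsilon t_0$ and $\hat z=\epsilon t$ with $|t_0|,|t|\le K$. In these variables the flux element is
\[
dz\,dp=\frac{\epsilon^2\,dt_0\,dt}{\tau Q}.
\]
By (ii), for almost every $(t_0,t)$ the following holds once $BM$ is small. If $|t_0|,|t|<t_b$, all chains with these ends come from returning rays, and otherwise none does. Equation (\ref{sum}) and dominated convergence give, in the original units,
\[
\mathcal A(b)=(1+o(1))\,\frac{4(27M^2-b^2)}{\tau_0R}\,\ln D,\qquad \ln D=\Big(\frac23+o(1)\Big)\ln\frac1{BM},
\]
for each fixed $b/M$ with $0<|b|<\sqrt{27}M$. Using only $|t_0|,|t|\le K$, we also have the uniform bound $\mathcal A\le CM\epsilon\ln(1/\epsilon)\le CM(BM)^{4/3}\ln(1/BM)$. We may therefore integrate over $b$. Since
\[
\int_0^{\sqrt{27}M}(27M^2-b^2)\,b^{1/3}db=\frac{2187}{20}M^{10/3},
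\]
we obtain
\begin{equation}
27\pi M^2-\sigma_{geo}=\frac12\int\mathcal A\,db+O(B^2M^4)
=\Big(\frac{1458\,\pi}{5\,\Gamma(1/3)^3}+o(1)\Big)M^2(BM)^{4/3}\ln\frac1{BM}.
\end{equation}
This is Eq.~(\ref{weak}). The coefficient there is approximately $0.562$.

\section{Scattering cross section}

Waves with $m\ne0$ are confined to the waveguide and carry no flux to infinity at any angle $0<\theta<\pi$. A differential cross section at such angles concerns only the sector $m=0$, which contains the plane wave incident along the field.

In this sector $B$ drops out of Eq.~(\ref{H}), as can also be read from the equations of Ref.~\cite{BCP}. It drops out of the normalization as well. The radial current is weighted by $\sqrt{-g}\,g^{rr}=r^2f\sin\theta$, the proper area element of a sphere is $r^2\sin\theta\,d\theta\,d\phi$, and that of a distant incident wavefront is $\rho\,d\rho\,d\phi$. Hence, for every $B$ and $\omega$,
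\begin{equation}
\frac{d\sigma}{d\Omega}=\Big|\frac1{2i\omega}\sum_{l=0}^\infty(2l+1)\big(e^{2i\delta_l}-1\big)P_l(\cos\theta)\Big|^2
\end{equation}
with the Schwarzschild phase shifts $\delta_l$. The forward peak and the glory are unchanged. The dependence on $B$ reported in Ref.~\cite{CLW} can arise in this series only if phase shifts with $m\ne0$ are inserted into it.

The absorption of this single axial wave is also unchanged. It should be distinguished from the sum over all channels in Eq.~(\ref{def}), with which it agrees when $B=0$.

\section{Conclusions}

We have studied scalar waves on the Ernst black hole without expanding in the magnetic field. Equation (\ref{low}) gives the low-frequency suppression of absorption exactly. Equations (\ref{high}) and (\ref{strong}) show that suppression persists at high frequency for every $B>0$. In a strong field almost every ray supplied by the waveguide is captured, and the cross section approaches $2\pi/B^2$.

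In a weak field the leading correction is the nonanalytic term in Eq.~(\ref{weak}). Its power comes from the distance $R\sim M(BM)^{-4/3}$ to the wall. Its logarithm comes from the sum rule (\ref{boole}), cut off after about $\sqrt{R/M}$ bounces.

The high-frequency limit has been proved for frequency averages, and we make no claim about individual resonances. In Eq.~(\ref{weak}) this limit is taken before $BM\to0$. That law also requires the Ernst geometry to extend to distances of order $R$, so it does not describe a field that is cut off closer to the hole.

\begin{thebibliography}{99}
\bibitem{Unruh} W. G. Unruh, Phys. Rev. D {\bf 14}, 3251 (1976).
\bibitem{Sanchez} N. Sanchez, Phys. Rev. D {\bf 18}, 1030 (1978).
\bibitem{Das} S. R. Das, G. Gibbons and S. D. Mathur, Phys. Rev. Lett. {\bf 78}, 417 (1997).
\bibitem{Decanini} Y. D\'ecanini, G. Esposito-Far\`ese and A. Folacci, Phys. Rev. D {\bf 83}, 044032 (2011).
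\bibitem{Review} R. A. Konoplya and A. Zhidenko, arXiv:2610.24356.
\bibitem{Ernst} F. J. Ernst, J. Math. Phys. {\bf 17}, 54 (1976).
\bibitem{KF} R. A. Konoplya and R. D. B. Fontana, Phys. Lett. B {\bf 659}, 375 (2008), arXiv:0707.1156.
\bibitem{CLW} J. Chen, H. Liao and Y. Wang, Eur. Phys. J. C {\bf 73}, 2395 (2013), arXiv:1111.0825.
\bibitem{Recent} K. J. Taylor and A. Ritz, arXiv:2406.09314; M. Skvortsova, arXiv:2603.28415; D. S. Ferreira and L. B. Castro, arXiv:2609.17727.
\bibitem{BCP} R. Brito, V. Cardoso and P. Pani, Phys. Rev. D {\bf 89}, 104045 (2014), arXiv:1405.2098.
\bibitem{Stuchlik} Z. Stuchl\'{\i}k and S. Hled\'{\i}k, Class. Quantum Grav. {\bf 16}, 1377 (1999), arXiv:0803.2536.
\bibitem{Lima} H. C. D. Lima Junior, P. V. P. Cunha, C. A. R. Herdeiro and L. C. B. Crispino, arXiv:2104.09577.
\bibitem{Khan} M. H. Khan and V. Perlick, arXiv:2508.20575.
\bibitem{Bizyaev} I. Bizyaev, arXiv:2411.12411.
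\bibitem{Pearson} D. B. Pearson, J. Funct. Anal. {\bf 28}, 182 (1978).
\bibitem{LB} W. Aschbacher, V. Jak\v{s}i\'c, Y. Pautrat and C.-A. Pillet, J. Math. Phys. {\bf 48}, 032101 (2007); G. Nenciu, arXiv:math-ph/0610074.
\bibitem{CP} R. W. Carey and J. D. Pincus, Amer. J. Math. {\bf 98}, 481 (1976).
\bibitem{DS} M. Dimassi and J. Sj\"ostrand, {\it Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999).
\bibitem{Devaney} R. L. Devaney, Commun. Math. Phys. {\bf 80}, 465 (1981).
\bibitem{Boole} G. Boole, Phil. Trans. R. Soc. London {\bf 147}, 745 (1857).
\bibitem{Lenarduzzi} F. Lenarduzzi, arXiv:1912.06293.
\end{thebibliography}

\end{document}
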